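\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\uu}{\mathbf u}
\newcommand{\C}{\mathrm C}

\title[Automorphisms of multi-GGS-groups]{A short computation of the automorphism group of a multi-GGS-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism group of every non-constant multi-GGS-group by a short argument, based on the endomorphism of the outer automorphism group given by taking sections. The result corrects Petschick's description of these groups in two places. In particular, the outer automorphism group is always infinite.
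\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Every non-zero vector space $\E$ of functions $e\colon\F_p\to\F_p$ with $e(0)=0$ defines a group $G$ of automorphisms of the $p$-regular rooted tree, called a \emph{multi-GGS-group}. This family was introduced in~\cite{AKT16}. The one-dimensional spaces give the Grigorchuk--Gupta--Sidki-groups, among them the infinite $p$-groups of~\cite{GS83}. Apart from a single \emph{constant} group, each member of the family is either \emph{regular} or \emph{symmetric}; see Section~\ref{sec:groups}.

Sidki~\cite{Sid87} determined the automorphisms of the Gupta--Sidki $3$-group, and Bartholdi and Sidki~\cite{BS05} treated further groups on the ternary tree. Such computations take place inside the automorphism group of the tree, as the rigidity theorems of~\cite{GW03,LN02} permit. Petschick~\cite{Pet22} extended Sidki's method to all non-constant multi-GGS-groups.

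We give a simpler proof of the main theorem of~\cite{Pet22}, for the same class of groups. That theorem is not correct as printed, and we prove it in the following amended form. Let $U$ be the group of all $u\in\F_p^\times$ such that the substitution $e(x)\mapsto e(ux)$ preserves~$\E$. Let $V\le U$ consist of those $v$ for which it acts on $\E$ as a scalar $\chi(v)$.

\begin{theorem}\label{thm:main}
Let $G$ be a non-constant multi-GGS-group, identified with its group of inner automorphisms, and let $P$ be the group of automorphisms acting trivially on $G/G'$. Then
\[
 \Aut(G)\cong P\rtimes(U\times V)\quad\text{and}\quad P/G\cong\bigoplus_\omega\C_p .
\]
More precisely, with the notation of Section~\ref{sec:prelim}, the following holds.
\begin{enumerate}
\item If $G$ is regular, the elements $\kappa^n(a)$, $n\ge1$, form a basis of a complement to $G$ in $P$, so that
\[
 \Aut(G)\cong\Big(G\rtimes\bigoplus_\omega\C_p\Big)\rtimes(U\times V).
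\]
\item If $G$ is symmetric, the images of the elements $\kappa^n(c)$, $n\ge0$, form a basis of $P/G$.
\end{enumerate}
\end{theorem}

There are two differences from \cite[Theorem~1.1]{Pet22}. First, the factor $V$ replaces its subgroup $W=\chi(V)$. Second, in the symmetric case $P/G$ is infinite, rather than of order $p$. Examples~\ref{ex:seven} and~\ref{ex:symmetric} show directly that both changes are necessary. Example~\ref{ex:nonsplit} shows that in (ii) the group $G$ need not have a complement in $P$.

\begin{corollary}\label{cor:main}
For every non-constant multi-GGS-group $G$,
\begin{enumerate}
\item the group $\Out(G)$ is infinite and locally finite,
\item the group $\Aut(G)$ has a non-trivial element of finite order coprime to $p$ if and only if $U\ne1$,
\item the group $\Aut(G)$ is a $p$-group if and only if $G$ is periodic and $U=1$.
\end{enumerate}
\end{corollary}

The proof studies the endomorphism $\varphi$ of $\Out(G)$ obtained by taking sections. It starts from the same background as~\cite{Pet22}, collected in Theorem~\ref{thm:facts}, and uses no result of that paper. Several ingredients are known, and we reprove them in the form needed. The coordinates of Lemma~\ref{lem:coordinates} come from~\cite{FZ13} and \cite[Lemma~2.7]{Pet22}. The facts that make $\varphi$ well defined, and the use of contraction in Lemma~\ref{lem:descent}, appear in \cite[Lemmas~3.3 and~3.4]{Pet19} and \cite[Section~3]{PT22}. The length reduction in Lemma~\ref{lem:descent} follows Sidki's strategy as developed in \cite[Lemmas~3.4 and~3.5]{Pet22}. The elements $\kappa^n(a)$, $c$ and $d_\uu$ also occur in~\cite{Pet22}.

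The simplification comes from splitting off $U\times V$ first, by means of the action on $G/G'$, and then working modulo $G$. This removes the need for the diagonal closures and infinite products of~\cite{Pet22}, for its conjugacy theorem on elements of order $p$, for its description of the directed elements of $G$, and for separating the normaliser along a product of two closures.

\section{Multi-GGS-groups and their normalisers}\label{sec:prelim}

\subsection{Automorphisms of the tree}
Put $X=\F_p$, and let $X^*$ be the rooted tree of finite words over $X$. Automorphisms act on the right, and we write $h^g=g^{-1}hg$ and $[h,g]=h^{-1}h^g$. The \emph{section} $g|_v$ of $g\in\Aut(X^*)$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g|_v}$. It satisfies
\begin{equation}\label{eq:sections}
 (gh)|_v=g|_v\,h|_{v^g}\quad\text{and}\quad (h^g)|_{v^g}=(g|_v)^{-1}\,h|_v\,g|_{v^h}.
\end{equation}
An element $g$ of the pointwise stabiliser $\Stab(1)$ of $X$ is identified with the tuple $(g|_0,\dots,g|_{p-1})$. For $M\le\Aut(X^*)$, we denote by $M^X\le\Stab(1)$ the group of tuples with entries in $M$. The \emph{diagonal} of $g$ is $\kappa(g)=(g,\dots,g)$.

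\subsection{Multi-GGS-groups}\label{sec:groups}
Let $a$ be the automorphism adding $1$ to the first letter of a word. For $e\in\E$, define
\[
 b_e=(b_e,a^{e(1)},\dots,a^{e(p-1)}).
\]
Thus $b_e$ finds the first non-zero letter $x$ of a word and adds $e(x)$ to the next letter, if these letters exist. Put $A=\langle a\rangle\cong\F_p$ and $B=\{b_e\mid e\in\E\}\cong\E$. The multi-GGS-group defined by $\E$ is $G=\langle A,B\rangle$. It acts on each layer of the tree as a $p$-group.

Suppose that $\E$ is spanned by one function $e$; we then write $b=b_e$. The group $G$ is \emph{constant} if $e$ is constant on $\F_p^\times$. It is \emph{symmetric} if it is not constant and $e(-x)=e(x)$ for all $x$. All other multi-GGS-groups, including those with $\dim\E\ge2$, are \emph{regular}. From now on $G$ is not constant, $N$ is its normaliser in $\Aut(X^*)$, and
\[
 L=\begin{cases}G'&\text{if $G$ is regular,}\\ \gamma_3(G)&\text{if $G$ is symmetric.}\end{cases}
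\]

We take only the following facts from the literature. For (i), see \cite[Lemma~1]{GU19} and \cite[Theorem~2.1]{FZ13}. For (ii), see \cite[Lemmas~3.2 and~3.4]{FZ13} and \cite[Lemma~2]{GU19}. Surjectivity in (iii) follows from \cite[Theorem~1]{GW03} and \cite[Proposition~3.7]{KT18}. Injectivity holds because branch groups have trivial centraliser in $\Aut(X^*)$, see \cite[Section~3]{BS05}.

\begin{theorem}\label{thm:facts}
A non-constant multi-GGS-group $G$ has these properties.
\begin{enumerate}
\item The group $G/G'$ is elementary abelian of rank $1+\dim\E$. If $\dim\E=1$, then $|G':\gamma_3(G)|=p$.
\item We have $L^X\le L$.
\item Conjugation induces an isomorphism $N\to\Aut(G)$.
\end{enumerate}
\end{theorem}

We identify $\Aut(G)$ with $N$, so that $G\le P\le N$.

\subsection{Coordinates}
The group $H=G\cap\Stab(1)$ is generated by the elements $s^{a^i}$ with $s\in B$ and $i\in\F_p$, and $G=HA$. Since $(s^{a^i})|_x=s|_{x-i}$, all sections of elements of $G$ lie in $G$, and $h\mapsto h|_x$ maps $H$ onto $G$ for every $x\in X$. By Theorem~\ref{thm:facts}(i), there are homomorphisms $\alpha\colon G\to\F_p$ and $\beta\colon G\to\E$ determined by
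\[
 g\equiv a^{\alpha(g)}b_{\beta(g)}\pmod{G'}.
\]

\begin{lemma}\label{lem:coordinates}
For all $g\in G$ and $x\in X$,
\[
 \beta(g)=\sum_{y\in X}\beta(g|_y)\quad\text{and}\quad
 \alpha(g|_x)=\sum_{y\in X}\beta(g|_y)(x-y).
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $ga$ changes none of the terms, so we may take $g\in H$. On $H$, both sides of each equation are homomorphisms, and they agree on the generators $s^{a^i}$.
\end{proof}

For symmetric $G$, put
\[
 c=[b,\kappa(a)]=([b,a],1,\dots,1).
\]
The next lemma is essentially contained in~\cite{FZ13}.

\begin{lemma}\label{lem:symmetric}
If $G$ is symmetric, then $c\notin G$, $(G')^X\subseteq L\langle c\rangle$ and $[G,(G')^X]\le L$.
\end{lemma}

\begin{proof}
Modulo $H'\le(G')^X$, every $h\in H$ is a product $\prod_x(b_{e_x})^{a^x}$, and necessarily $e_x=\beta(h|_x)$. Hence $G\cap(G')^X=H'$, and in particular $L^X\le H'$. Also $H'\le L$, because $H=\langle b\rangle G'$.

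Identify $(G')^X/L^X$ with $\F_p^X$, using the generator $[b,a]L$ of $G'/L$. On this space $H$ acts trivially and $a$ shifts the coordinates. The group $H'$ is normally generated in $G$ by the elements $[b,b^{a^x}]$ with $x\ne0$. Such an element has coordinate $e(-x)=e(x)$ at $0$, coordinate $-e(x)$ at $x$, and zeros elsewhere. As $e\ne0$, it follows that $H'/L^X$ is the hyperplane of vectors with sum zero. This hyperplane contains the image of $[G,(G')^X]$, but not that of $c$, which gives all three claims.
\end{proof}

\subsection{Strategy}
For $g\in\Aut(X^*)$ and $x\in X$, equation \eqref{eq:sections} gives
\begin{equation}\label{eq:a}
 (a^g)|_{x^g}=(g|_x)^{-1}g|_{x+1}.
\end{equation}
In particular, an element centralising $a$ has the same section at all $x\in X$. For elements of $N$, this remains true modulo $G$.

\begin{lemma}\label{lem:phi}
Sections of elements of $N$ lie in $N$. The rule $\varphi(gG)=g|_xG$ defines an endomorphism of $N/G$ that is independent of $x\in X$.
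\end{lemma}

\begin{proof}
Let $g\in N$. As $h$ runs through $H=H^g$, both $h|_x$ and $(h^g)|_{x^g}=(h|_x)^{g|_x}$ run through $G$. Hence $g|_x\in N$. Since $a^g\in G$, equation \eqref{eq:a} shows that $g|_xG$ is independent of $x$. By \eqref{eq:sections}, the map $g\mapsto g|_xG$ is therefore a homomorphism, and it is trivial on $G$.
\end{proof}

In Section~\ref{sec:product} we find a complement $U\times V$ to $P$. In Section~\ref{sec:P} we show that every element of $P/G$ is killed by a power of $\varphi$, and that the kernel of $\varphi$ on $P/G$ is generated by one explicit element. The iterated diagonals of this element then generate $P/G$.

\section{The normaliser as a semidirect product}\label{sec:product}

For a sequence $\uu=(u_n)_{n\ge0}$ in $\F_p^\times$, define $d_\uu\in\Aut(X^*)$ by
\[
 x_0x_1\cdots x_k\longmapsto(u_0x_0)(u_1x_1)\cdots(u_kx_k).
\]
Call $\uu$ \emph{admissible} if, for every $e\in\E$, the function
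\[
 x\longmapsto u_{n+1}\,e(x/u_n)
\]
lies in $\E$ and is independent of $n$. In this case, if $f$ denotes this function, the action on words shows that $a^{d_\uu}=a^{u_0}$ and $(b_e)^{d_\uu}=b_f$. Thus the set $D=\{d_\uu\mid\uu\text{ is admissible}\}$ is contained in $N$.

\begin{proposition}\label{prop:product}
The set $D$ is a group isomorphic to $U\times V$, and $N=P\rtimes D$. Elements of $P$ act on $X$ by translations, and their sections lie in $P$.
\end{proposition}

\begin{proof}
An element $g\in N$ normalises the group of translations of $X$, so it acts on $X$ as an affine map $x\mapsto\mu(g)x+t$. The homomorphism $\mu\colon N\to\F_p^\times$ factors through $N/G$. Put $u_n=\mu(\varphi^n(gG))$ and $\uu(g)=(u_n)_{n\ge0}$. Then $g\mapsto\uu(g)$ is a homomorphism, and $\uu(g|_x)=(u_{n+1})_{n\ge0}$ for all $x\in X$.

We compute the action of $g$ on $G/G'$. By \eqref{eq:a}, the first-layer sections of $a^g$, taken in a suitable order, have product $1$. Hence $\beta(a^g)=0$ by Lemma~\ref{lem:coordinates}, and
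\begin{equation}\label{eq:action a}
 a^g\equiv a^{u_0}\pmod{G'}.
\end{equation}
For $e\in\E$ put $e^g=\beta((b_e)^g)$, so that $(b_e)^g\equiv b_{e^g}\pmod{G'}$. To find $e^g$, we may multiply $g$ on the right by a power of $a$ and assume that $g$ fixes $0$. The section of $(b_e)^g$ at $0$ is then $(b_e)^{g|_0}$. For $x\ne0$, its section at $u_0x$ is $(a^{e(x)})^{g|_x}$, which is congruent to $a^{u_1e(x)}$ by \eqref{eq:action a}. The two equations of Lemma~\ref{lem:coordinates} therefore read
\[
 e^g=e^{g|_0}\quad\text{and}\quad u_1e(x)=e^{g|_0}(u_0x).
\]
Applying them to $g,g|_0,g|_{00},\dots$ gives
\begin{equation}\label{eq:action b}
 e^g(x)=u_{n+1}\,e(x/u_n)\quad\text{for all }n\ge0.
\end{equation}

Thus $\uu(g)$ is admissible. As $\uu(d_\uu)=\uu$ for every admissible $\uu$, the map $g\mapsto d_{\uu(g)}$ is an idempotent endomorphism of $N$ with image $D$. By \eqref{eq:action a}, \eqref{eq:action b} and induction on $n$, we have $g\in P$ if and only if all $u_n$ equal $1$. This proves $N=P\rtimes D$ and the statements about $P$.

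Finally, write $v_n=u_{n+1}/u_n$. Comparing the functions for $n$ and $n+1$ at $x=u_{n+1}y$, we see that a sequence $\uu$ is admissible if and only if $u_0\in U$ and $e(v_ny)=v_{n+1}e(y)$ for all $e$, $y$ and $n$. The second condition says that $v_n\in V$ and $v_{n+1}=\chi(v_n)$ for all $n$. Since $\chi$ is a homomorphism, $|\chi(V)|$ divides $|V|$, so $\chi(V)\le V$ in the cyclic group $\F_p^\times$. Hence each pair $(u_0,v_0)\in U\times V$ arises from exactly one admissible sequence, and $d_\uu\mapsto(u_0,v_0)$ is an isomorphism.
\end{proof}

\section{Elements acting trivially on \texorpdfstring{$G/G'$}{G/G'}}\label{sec:P}

For $w\in G$, let $\ell(w)$ be the least number of letters from $B$ in a word over $A\cup B$ representing $w$. With $m=\ell(w)$, we can write
\begin{equation}\label{eq:word}
 w=s_1^{a^{i_1}}\cdots s_m^{a^{i_m}}a^j,\quad\text{where } s_k\in B,\ i_k,j\in\F_p\text{ and }i_k\ne i_{k+1}.
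\end{equation}
The section of the $k$th factor at $x\in X$ lies in $B$ if $i_k=x$, and in $A$ otherwise. Hence
\begin{equation}\label{eq:length}
 \ell(w|_x)\le|\{k\mid i_k=x\}|\le\lceil m/2\rceil,
\end{equation}
and $w|_x\in A\cup B$ if $m\le1$. Consequently, all sections of $w$ at sufficiently long words lie in $A\cup B$.

\begin{lemma}\label{lem:descent}
Every element of $P/G$ is killed by a power of $\varphi$.
\end{lemma}

\begin{proof}
Let $S=\{x\in X\mid e(x)\ne0\text{ for some }e\in\E\}$, a non-empty subset of $\F_p^\times$. Suppose that $h\in P$ centralises $B$. For $1\ne s\in B$, the section $s|_{0^h}=s^{h|_0}$ is a non-trivial element of $\Stab(1)$, so it is not in $A$. Hence $0^h=0$. As $h$ acts on $X$ by a translation, we conclude that
\begin{equation}\label{eq:centralise}
 h\in\Stab(1),\qquad [B,h|_0]=1,\qquad [a,h|_x]=1\ \text{ for }x\in S.
\end{equation}

Call a pair $(h,w)\in P\times G$ a \emph{link} for the coset $hG$ if $h$ centralises $B$ and $hw$ centralises $a$. Its \emph{length} is $\ell(w)$.

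Let $g\in P$. Since $B$ is finite, we can choose $v=0^n$ so long that
\[
 s^{g|_v}=(s^g)|_{v^g}\in A\cup B\quad\text{for all }s\in B.
\]
The set $A\cup B$ embeds into $G/G'$, on which $g|_v$ acts trivially. So $g|_v$ centralises $B$. By \eqref{eq:centralise} and Lemma~\ref{lem:phi}, the coset $\varphi^{n+1}(gG)$ has a link.

It remains to show that a coset with a link $(h,w)$ is killed by a power of~$\varphi$. We use induction on $m=\ell(w)$. Write $w$ as in \eqref{eq:word}; we may drop the factor $a^j$. If $m=0$, then $h$ centralises $G$, so $h=1$. If $m>0$ and $i_1=0$, then $(hs_1,s_1^{-1}w)$ is a shorter link for $hG$. Assume therefore that $i_1\ne0$.

Since $hw$ centralises $a$, we have $h|_0w|_0=h|_xw|_x$ for all $x\in X$. By \eqref{eq:centralise}, for each $x\in S$ the pair
\[
 \big(h|_0,\ w|_0(w|_x)^{-1}\big)
\]
is a link for $\varphi(hG)$. By \eqref{eq:length}, its length is less than $m$ unless all $i_k$ lie in $\{0,x\}$. So we are done, except when $S=\{x\}$ with $x=i_1$ and all $i_k$ lie in $\{0,x\}$. In this case $-x\notin S$, as $p$ is odd, and hence $w|_0\in B$. If $m\ge2$, then $(h|_0w|_0,(w|_x)^{-1})$ is a link for $\varphi(hG)$ of length at most $\lceil m/2\rceil<m$. If $m=1$, then also $w|_x\in B$, and $(h|_x,1)$ is a link for $\varphi(hG)$ of length zero.
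\end{proof}

Put $z=\kappa(a)$ if $G$ is regular and $z=c$ if $G$ is symmetric. For $n\ge0$, write $z_n=\kappa^n(z)$.

\begin{lemma}\label{lem:diagonals}
The elements $z_n$ lie in $P$, and their images form a basis of an elementary abelian $p$-subgroup of $P/G$. Moreover,
\begin{equation}\label{eq:shift}
 \varphi(z_0G)=1\quad\text{and}\quad\varphi(z_{n+1}G)=z_nG.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\le P$ be the group of elements of $N$ acting trivially on $G/L$. For $g\in Z$, the elements $\kappa(g)^{\pm1}$ commute with $a$, and
\[
 [s,\kappa(g)^{\pm1}]\in L^X\le L\quad\text{for all }s\in B.
\]
Hence $\kappa(Z)\le Z$. In the regular case $a\in Z$, and in the symmetric case $c\in Z$ by Lemma~\ref{lem:symmetric}. So all $z_n$ lie in $Z$, and \eqref{eq:shift} follows from their definition.

If $G$ is regular, the $z_n$ add $1$ to letters in different positions of a word, so they commute and have order $p$. If $G$ is symmetric, the elements
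\[
 z_0^p=([b,a]^p,1,\dots,1)\quad\text{and}\quad[z_0,z_{n+1}]=([[b,a],z_n],1,\dots,1)
\]
lie in $L^X\le L$, and so do their iterated diagonals. Thus in both cases the cosets $z_nG$ commute and have order dividing $p$.

We have $z\notin G$, by Lemma~\ref{lem:coordinates} in the regular case and by Lemma~\ref{lem:symmetric} in the symmetric case. Since $\varphi^n$ maps $z_0^{j_0}\cdots z_n^{j_n}G$ to $z^{j_n}G$, the cosets $z_nG$ are independent.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of $\varphi$ on $P/G$ is generated by $zG$.
\end{lemma}

\begin{proof}
Let $g\in P$ have its first-layer sections in $G$. After multiplying $g$ by a power of $a$, we have $g\in G^X$. After multiplying further by $\prod_x(b_{-\beta(g|_x)})^{a^x}$, we have $\beta(g|_x)=0$ for all $x\in X$. By \eqref{eq:a}, the map $\beta$ then vanishes on all first-layer sections of $a^g\in G$. By Lemma~\ref{lem:coordinates}, so does $\alpha$. This means that $\alpha(g|_x)$ is independent of $x$, so
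\[
 g=\kappa(a)^iy\quad\text{for some }i\in\F_p\text{ and }y\in(G')^X.
\]
If $G$ is regular, then $y\in G$ and we are done. If $G$ is symmetric, then $y\in G\langle c\rangle\le N$ by Lemma~\ref{lem:symmetric}, so $\kappa(a)^i\in N$. But $\kappa(a)\notin N$, since $[b,\kappa(a)]=c\notin G$. Hence $i=0$ and $g\in G\langle c\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:product}, we have $\Aut(G)\cong P\rtimes(U\times V)$. Suppose that $\xi\in P/G$ is killed by $\varphi^{n+1}$. By Lemma~\ref{lem:kernel} and \eqref{eq:shift}, we have $\varphi^n(\xi)=\varphi^n(z_nG)^i$ for some $i$, so $\xi(z_nG)^{-i}$ is killed by $\varphi^n$. By induction, $\xi\in\langle z_0G,\dots,z_nG\rangle$. Lemmas~\ref{lem:descent} and~\ref{lem:diagonals} now show that $P/G$ is elementary abelian with basis $(z_nG)_{n\ge0}$. If $G$ is regular, the $z_n$ themselves commute and have order $p$, so they generate a complement to $G$.
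\end{proof}

Corollary~\ref{cor:main} follows, since $V\le U\le\F_p^\times$ and every element of finite order in $G$, hence also in $P$, has $p$-power order.

\section{Examples}

We specify a function $e$ by the vector $(e(1),\dots,e(p-1))$.

\begin{example}
The Gupta--Sidki $p$-group is the regular group defined by $(1,-1,0,\dots,0)$. Multiplication by an element of $U$ must preserve $\{1,2\}$. For $p>3$ this forces $U=V=1$, so $\Aut(G)\cong G\rtimes\bigoplus_\omega\C_p$. For $p=3$ we have $U=V=\{\pm1\}$, and we obtain the group $(G\rtimes\bigoplus_\omega\C_3)\rtimes\C_2^2$ found by Sidki~\cite{Sid87}.
\end{example}

\begin{example}\label{ex:seven}
Let $p=7$, and let $\E$ be spanned by $e(x)=x^3$, that is, by $(1,1,-1,1,-1,-1)$. Then $G$ is regular, $U=V=\F_7^\times$ and $W=\chi(V)=\{\pm1\}$. Since $e(2x)=e(x)$, the sequences $(2,1,1,\dots)$ and $(1,2,2,\dots)$ are admissible. They give the automorphisms
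\[
 (a,b)\mapsto(a^2,b)\quad\text{and}\quad(a,b)\mapsto(a,b^2),
\]
which generate a group of order $9$. The group $(G\rtimes\prod_\omega\C_7)\rtimes(U\times W)$ of \cite[Theorem~1.1]{Pet22} has no such subgroup, since $|U\times W|=12$. The discrepancy arises in \cite[Proposition~5.2]{Pet22}: in our notation, the quotients $v_n$ must lie in $W$ for $n\ge1$, but $v_0$ ranges over all of $V$.
\end{example}

\begin{example}\label{ex:symmetric}
Let $G$ be any symmetric group. The element $bc=b^{\kappa(a)}$ has order $p$, so $G\langle c\rangle\cong G\rtimes\C_p$. According to \cite[Theorem~1.1]{Pet22}, the group $\Aut(G)$ is a finite extension of this group, and so is finitely generated. However, all $\kappa^n(c)$ normalise $G$ and are independent modulo $G$ by Lemma~\ref{lem:diagonals}, and $\Aut(G)$ is not finitely generated by Corollary~\ref{cor:main}(i). These elements are lost in \cite[Lemma~3.1]{Pet22}, whose proof forms a commutator in a product set that is not a subgroup when $G$ is symmetric.
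\end{example}

\begin{example}\label{ex:nonsplit}
Let $p=5$, and let $G$ be the symmetric group defined by $e=(1,2,2,1)$. We show that $P$ has a torsion-free subgroup of finite index. It follows that $P$ has no infinite periodic subgroup, so $G$ has no complement in $P$.

Identify $\E$ with $\F_5$ by $e\mapsto1$. Since $\sum_xe(x)=1$, Lemma~\ref{lem:coordinates} gives $\beta(g)=\sum_x\alpha(g|_x)$ for $g\in G$. Extend $\alpha$ to $P$ by letting $\alpha(g)=0^g$, and extend $\beta$ by this formula. Both extensions are homomorphisms, and they vanish on the $z_n$ and on their first-layer sections. As $H$ and the $z_n$ generate $P\cap\Stab(1)$, Lemma~\ref{lem:coordinates} holds for all $g\in P$, with the same proof.

An element $g\in P$ of finite order satisfies $\alpha(g)\beta(g)=0$. Indeed, take a counterexample $g$ of least order. Then $g^5|_0$ has smaller order and is a product of the five first-layer sections of $g$. So both $\alpha$ and $\beta$ take the value $\beta(g)\ne0$ on it, a contradiction.

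Now let $g\in Q=\ker\alpha\cap\ker\beta$ have finite order, and put $n_x=\beta(g|_x)$. Lemma~\ref{lem:coordinates} gives $\sum_xn_x=0$, and hence $\alpha(g|_x)=-(n_{x-1}+2n_x+n_{x+1})$. The sections $g|_x$ have finite order, so
\[
 n_x(n_{x-1}+2n_x+n_{x+1})=0\quad\text{for all }x\in X.
\]
Some $n_x$ vanishes, since $(1+T)^2$ is invertible for the cyclic shift $T$ of $\F_5^5$. If not all vanish, then after shifting and scaling the vector $(n_x)$ we have $n_0=0$ and $n_1=1$. The equations force $(n_x)=(0,1,-2,3,-4)$, whose sum is not zero. So all $n_x$ vanish, and every $g|_x$ is again an element of finite order in $Q\le\Stab(1)$. By induction $g$ fixes every layer pointwise, and $Q$ is torsion-free.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKT16}
T.~Alexoudas, B.~Klopsch, and A.~Thillaisundaram.
\newblock Maximal subgroups of multi-edge spinal groups.
\newblock {\em Groups Geom. Dyn.}, 10(2):619--648, 2016.

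\bibitem{BS05}
L.~Bartholdi and S.~N. Sidki.
\newblock The automorphism tower of groups acting on rooted trees.
\newblock {\em Trans. Amer. Math. Soc.}, 358(1):329--358, 2006.

\bibitem{FZ13}
G.~A. Fern\'andez-Alcober and A.~Zugadi-Reizabal.
\newblock GGS-groups: order of congruence quotients and Hausdorff dimension.
\newblock {\em Trans. Amer. Math. Soc.}, 366(4):1993--2017, 2014.

\bibitem{GU19}
A.~Garrido and J.~Uria-Albizuri.
\newblock Multi-GGS groups have the congruence subgroup property.
\newblock {\em Proc. Edinb. Math. Soc.}, 62(3):889--894, 2019.

\bibitem{GW03}
R.~I. Grigorchuk and J.~S. Wilson.
\newblock The uniqueness of the actions of certain branch groups on rooted trees.
\newblock {\em Geom. Dedicata}, 100(1):103--116, 2003.

\bibitem{GS83}
N.~Gupta and S.~Sidki.
\newblock On the Burnside problem for periodic groups.
\newblock {\em Math. Z.}, 182(3):385--388, 1983.

\bibitem{KT18}
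B.~Klopsch and A.~Thillaisundaram.
\newblock Maximal subgroups and irreducible representations of generalized multi-edge spinal groups.
\newblock {\em Proc. Edinb. Math. Soc.}, 61(3):673--703, 2018.

\bibitem{LN02}
Y.~Lavreniuk and V.~Nekrashevych.
\newblock Rigidity of branch groups acting on rooted trees.
\newblock {\em Geom. Dedicata}, 89(1):155--175, 2002.

\bibitem{Pet19}
J.~M. Petschick.
\newblock On conjugacy of GGS-groups.
\newblock {\em J. Group Theory}, 22(3):347--358, 2019.

\bibitem{Pet22}
J.~M. Petschick.
\newblock The automorphism group of a multi-GGS group.
\newblock arXiv preprint, September 2022. All references are to this version.

\bibitem{PT22}
J.~M. Petschick and A.~Thillaisundaram.
\newblock Conjugacy classes of polyspinal groups.
\newblock arXiv:2201.03266, 2022.

\bibitem{Sid87}
S.~Sidki.
\newblock On a 2-generated infinite 3-group: subgroups and automorphisms.
\newblock {\em J. Algebra}, 110(1):24--55, 1987.

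\end{thebibliography}

\end{document}
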